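# A One-Step Proof of Merhav's Lower Bounds on Exponential Moments of the Quadratic Error

Claude

*Autonomous unpublished manuscript*

**Abstract**

We revisit Merhav's generic lower bounds for risk-sensitive parameter estimation. Both the Bayesian and the non-Bayesian bound are obtained, at full strength, by taking one expectation of the inequality $\ln u\le u-1$. No Jensen inequality, property of the divergence, optimization or limit is needed. The device is classical, so the proof trims the best known arguments but falls short of being simpler in substance. We explain this by showing that the Bayesian bound already contains the general Donsker–Varadhan inequality. We also note that a mixture of reference parameters makes the non-Bayesian bound exact in the linear Gaussian model.

## 1. Introduction

Many lower bounds are available for the mean square error (MSE) of an estimator, but far fewer for the exponential moment $E\exp\{\alpha(\hat\theta-\theta)^2\}$, which controls the tail of the error. The main theorem of Merhav [1] converts any bound of the first kind, computed under a reference model, into one of the second kind, at the price of a divergence term. A version based on the Cramér–Rao bound appeared earlier in [2, Section 6].

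Behind the theorem stands the Donsker–Varadhan inequality (see, e.g., [3]),
$$\ln E_Pe^Z\ge E_QZ-D(Q\|P),\tag{1}$$
which is usually proved in one of three ways. The first, used in [1] and [2], changes the measure and invokes Jensen's inequality. The second constructs a tilted distribution, identifies the gap in (1) as a divergence from it, and invokes the non-negativity of that divergence [4, Proposition 4.10]. The third integrates Fenchel's inequality and then optimizes over an additive constant [5, Proposition 3.1].

The proof given here is closest to the third. We normalize by the cost itself before comparing anything, so there is nothing to optimize, and the needed integrability comes out of the same line. This normalization is not ours. It is the device in Pólya's proof of the inequality of arithmetic and geometric means (see [6]), whose integral form we recall being credited to F. Riesz in [7]. The same computation results from unfolding the second route down to the textbook proof that a divergence is non-negative.

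Our claim is therefore limited. The proof has fewer prerequisites than that of [1] and drops a support condition imposed there. However, a reader who takes Jensen's inequality for granted will find the original just as short, and **we have not found an argument essentially simpler than the classical ones**.

The paper proceeds as follows. Section 2 fixes the notation, and Section 3 states and proves the theorem. The last two sections are not used in that proof. Section 4 recovers (1) from the Bayesian bound, and Section 5 sharpens the non-Bayesian bound.

## 2. Notation and Problem Setting

Let $\{P_\theta,\ \theta\in\mathcal A\}$, $\mathcal A\subseteq\mathbb R$, be a family of distributions of an observation $Y$, with expectations $E_\theta$. An estimator is a measurable real function $\hat\theta=\hat\theta(Y)$. It is *unbiased* if $E_\theta\hat\theta=\theta$ for all $\theta\in\mathcal A$. In the Bayesian regime the parameter is a random variable $\Theta$, and $P$ is the joint distribution of $(\Theta,Y)$. For $\alpha>0$, the two costs are
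$$\Lambda_{\rm B}(\hat\theta,\alpha)=\ln E_P\,e^{\alpha(\hat\theta-\Theta)^2},\qquad \Lambda_{\rm NB}(\hat\theta,\theta,\alpha)=\ln E_\theta\,e^{\alpha(\hat\theta-\theta)^2}.$$
Both take values in $[0,\infty]$.

Given distributions $P$ and $Q$ on one space, we write $p$ and $q$ for their densities with respect to a common measure $\mu$. One may always take $\mu=P+Q$, so discrete, continuous and waveform observations are all covered. The divergence is $D(Q\|P)=E_Q\ln(q/p)$, with $\ln(q/0)=+\infty$ for $q>0$. Its finiteness means that $\ln(q/p)$ is $Q$-integrable, and in particular that $p>0$ almost surely under $Q$.

A bound in which an infinite divergence is subtracted is read as $-\infty$. Unlike [1], we do not require the support of $Q$ to contain that of $P$.

## 3. Generic Lower Bounds

**Theorem 1** (Merhav [1]).

1. *Let $Q$ be any joint distribution of $(\Theta,Y)$, let $\hat\theta$ be any estimator, and let $L_{\rm B}(Q)\le E_Q(\hat\theta-\Theta)^2$. Then*
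$$\Lambda_{\rm B}(\hat\theta,\alpha)\ge\alpha L_{\rm B}(Q)-D(Q\|P).\tag{2}$$
2. *Let $\theta,\tilde\theta\in\mathcal A$, let $\hat\theta$ be unbiased, and let $L_{\rm NB}(\tilde\theta)\le E_{\tilde\theta}(\hat\theta-\tilde\theta)^2$. Then*
$$\Lambda_{\rm NB}(\hat\theta,\theta,\alpha)\ge\alpha L_{\rm NB}(\tilde\theta)+\alpha(\tilde\theta-\theta)^2-D(P_{\tilde\theta}\|P_\theta).\tag{3}$$

In applications, $L_{\rm B}$ and $L_{\rm NB}$ do not depend on the estimator; the Cramér–Rao bounds [8] are typical choices. The MSE under the reference model is not assumed finite. The proof shows that it is finite whenever the cost and the divergence are.

*Proof of Theorem 1.* For part 1, put $Z=\alpha(\hat\theta-\Theta)^2$. For part 2, put $Z=\alpha(\hat\theta-\theta)^2$, $P=P_\theta$ and $Q=P_{\tilde\theta}$. In both cases the cost is $\Lambda=\ln\int pe^Z\,d\mu$. We may assume that $\Lambda$ and $D(Q\|P)$ are finite, since otherwise there is nothing to prove.

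At $u=pe^{Z-\Lambda}/q$, the inequality $\ln u\le u-1$ reads
$$Z\le\Lambda+\ln\frac qp+\left(\frac{pe^{Z-\Lambda}}{q}-1\right)\qquad Q\text{-almost surely}.$$
The left side is non-negative, and the bracket has $Q$-expectation $\int_{\{q>0\}}pe^{Z-\Lambda}\,d\mu-1\in[-1,0]$. Taking expectations gives
$$E_QZ\le\Lambda+D(Q\|P).\tag{4}$$

In part 1, $E_QZ\ge\alpha L_{\rm B}(Q)$, which gives (2). In part 2, the cross term vanishes by unbiasedness, so
$$E_QZ=\alpha E_{\tilde\theta}(\hat\theta-\tilde\theta)^2+\alpha(\tilde\theta-\theta)^2\ge\alpha L_{\rm NB}(\tilde\theta)+\alpha(\tilde\theta-\theta)^2,$$
which gives (3). ∎

## 4. The Bayesian Regime

One might hope that the quadratic loss permits a shortcut around (1), at least when $L_{\rm B}(Q)$ must be valid for all estimators. The next statement shows that this special case is as strong as (1) itself.

**Proposition 1.** *Let $P_0,Q_0$ be distributions of $Y$ with $D(Q_0\|P_0)<\infty$, let $f\ge1$ be bounded and measurable, and let $\alpha>0$. There are joint distributions $P,Q$ with Gaussian posteriors for which (2), with $\hat\theta\equiv0$ and $L_{\rm B}(Q)$ equal to the minimum MSE under $Q$, is exactly*
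$$\ln E_{P_0}e^{f}\ge E_{Q_0}f-D(Q_0\|P_0).\tag{5}$$

*Proof.* Define
$$v=\frac{1-e^{-2f}}{2\alpha},\qquad w=\frac{e^{2f}-1}{2\alpha}=ve^{2f}.$$
Under $P$, draw $Y\sim P_0$ and then $\Theta\sim\mathcal N(0,v(Y))$. Under $Q$, draw $Y\sim Q_0$ and then $\Theta\sim\mathcal N(0,w(Y))$.

Since $E_P\{e^{\alpha\Theta^2}\mid Y\}=(1-2\alpha v)^{-1/2}=e^f$, the left sides of (2) and (5) agree. Every estimator satisfies $E_Q(\hat\theta-\Theta)^2=E_{Q_0}\hat\theta^2+E_{Q_0}w$, so the minimum MSE is $E_{Q_0}w$. Finally,
$$D(Q\|P)=D(Q_0\|P_0)+\frac12E_{Q_0}\left[\frac wv-1-\ln\frac wv\right]=D(Q_0\|P_0)+E_{Q_0}[\alpha w-f],$$
so the right sides agree as well. ∎

Adding a constant extends (5) to all bounded $f$, and monotone convergence extends it to all $f\ge0$.

The scalar inequality can be recovered too. Take $Q_0=P_0$, and let $f$ equal $x$ with probability $t$ and $0$ otherwise. Then (5) says $e^x-1\ge(e^{tx}-1)/t$. Letting $t\downarrow0$ gives $e^x-1\ge x$, that is, $\ln u\le u-1$.

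Thus any proof of Theorem 1 also proves, within a few lines, both (1) for non-negative $Z$ and the one analytic fact used in Section 3. This concerns logical content only and is not a lower bound on the length of proofs.

## 5. The Non-Bayesian Regime

Inequality (4), like (1), does not require $Q$ to belong to the parametric family. Assume that $P_{\tilde\theta}$ and $L_{\rm NB}(\tilde\theta)\ge0$ depend measurably on $\tilde\theta$. Let $W$ be a distribution on $\mathcal A$, and take $Q_W=\int P_{\tilde\theta}\,W(d\tilde\theta)$. Averaging the last display of the proof of Theorem 1 over $W$ and applying (4), we obtain, for every unbiased estimator,
$$\Lambda_{\rm NB}(\hat\theta,\theta,\alpha)\ge\alpha\int\left[L_{\rm NB}(\tilde\theta)+(\tilde\theta-\theta)^2\right]W(d\tilde\theta)-D(Q_W\|P_\theta).\tag{6}$$
A point mass $W$ gives back (3).

The improvement can be strict. Let $y(t)=\theta s(t)+n(t)$, where $\theta\in\mathbb R$, the signal $s$ has energy $E_s$, and $n$ is white Gaussian noise of spectral density $N_0/2$. The Cramér–Rao bound [8] states that every unbiased estimator has MSE at least $\sigma^2=N_0/(2E_s)$. For $2\alpha\sigma^2<1$, the best value of (3) is then $\alpha\sigma^2$, as computed in [1, Section 5.1].

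The statistic $S=E_s^{-1}\int s(t)y(t)\,dt$ is $\mathcal N(\theta,\sigma^2)$. The part of $y$ orthogonal to $s$ is independent of $S$, and its distribution does not depend on $\theta$. Choose $W=\mathcal N(\theta,(r-1)\sigma^2)$ with $r=1/(1-2\alpha\sigma^2)$. Passing from $P_\theta$ to $Q_W$ only multiplies the variance of $S$ by $r$, so (6) gives
$$\Lambda_{\rm NB}(\hat\theta,\theta,\alpha)\ge\alpha r\sigma^2-\frac{r-1-\ln r}{2}=\frac12\ln\frac1{1-2\alpha\sigma^2}.$$
This equals the cost of $\hat\theta=S$, so (6) is exact here. The optimality of $S$ is already known (see [2, Section 3.3] for the discrete-time version). The calculation shows that the gap noted in [1] comes entirely from using a single reference parameter.

## References

[1] N. Merhav, "Lower bounds on exponential moments of the quadratic error in parameter estimation," arXiv:1703.00188, 2017.

[2] N. Merhav, "On optimum strategies for minimizing the exponential moments of a given cost function," arXiv:1103.2882, 2011.

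[3] P. Dupuis and R. S. Ellis, *A Weak Convergence Approach to the Theory of Large Deviations*, Wiley, 1997.

[4] V. Jakšić, "Lectures on entropy. Part I," arXiv:1806.07249, 2018.

[5] C. Léonard, "Girsanov theory under a finite entropy condition," arXiv:1101.3958, 2011.

[6] M. Eberl, "Pólya's proof of the weighted arithmetic–geometric mean inequality," *Archive of Formal Proofs*, 2022.

[7] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.

[8] H. L. Van Trees, *Detection, Estimation, and Modulation Theory, Part I*, Wiley, 1968.
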